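# Optimal deviation exponents for stabilizing functionals of point processes with exponentially decaying correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider sums of stabilizing scores of a point process in a box of volume $n$, assuming that the correlation functions factorize at stretched exponential speed. We prove a Berry–Esseen bound, a concentration inequality, a moderate deviation principle and a bound on cumulants. All four improve the results of Fenzl and hold under weaker assumptions. The first three exponents do not depend on the tail of the radius of stabilization, and examples show that they are optimal when the constants in the decay of correlations grow at most exponentially. For bounded scores on Poisson or Ginibre input, the moderate deviation principle holds on all scales up to $n^{1/2-\varepsilon}$.

## 1 Introduction and main results

### 1.1 General introduction

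Let $\mathcal P$ be a simple point process on $\mathbb R^d$, let $W_n=[-\frac12n^{1/d},\frac12n^{1/d}]^d$ and put $\mathcal P_n=\mathcal P\cap W_n$. Edge lengths of proximity graphs, covered volumes and packing numbers are examples of statistics of the form
$$H_n=\sum_{x\in\mathcal P_n}\xi(x,\mathcal P_n)f(n^{-1/d}x),$$
where $f$ is a bounded test function and the score $\xi$ depends mainly on the points close to $x$. We ask how close $H_n$ is to a Gaussian variable, and how far into the tails the Gaussian behaviour extends.

For Poisson input, the theory of stabilization developed by Penrose and Yukich [18] leads to central limit theorems, and the rate $n^{-1/2}$ is available through the Malliavin–Stein method [15, 21]. Moderate deviations were obtained in [1], including the whole range of scales for some particular bounded scores. General stabilizing scores were treated in [8] on a restricted range.

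Błaszczyszyn, Yogeshwaran and Yukich [2] proved central limit theorems for input with fast decay of correlations, a class containing many determinantal and Gibbs processes. Their recent extension [3] is also qualitative. Fenzl [9] made the theory quantitative by bounding the $k$-th cumulant of $H_n$ by $nC^kk!^{1+\gamma}$ for an explicit $\gamma$, from which he derived a Berry–Esseen bound, a concentration inequality and moderate deviations. To our knowledge, these are the best results available for this class.

Nearly optimal rates of normal approximation are known under other hypotheses. Cong and Xia [4] and Cong, Xia and Yukich [5] obtain $n^{-1/2}$, up to logarithms, in the Wasserstein distance under exponential mixing conditions. Their condition on the input is verified for certain Gibbs processes and for determinantal kernels of doubly exponential decay. See also [13] for Gibbs input.

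This article determines the exponents that follow from decay of correlations. Section 1.2 states the assumptions, Section 1.3 the results, and Section 1.4 their extension to marks. Examples are given in Section 2 and proofs in Section 3.

### 1.2 Main notions and assumptions

We write $\rho^{(p)}$ for the correlation functions of $\mathcal P$, $\mathbb E_x$ for the Palm expectation at $x$, and $B_r(x)$ for the closed ball. For $\mathbf x\in(\mathbb R^d)^p$ and $I\subset\{1,\dots,p\}$, let $\mathbf x_I=(x_i)_{i\in I}$. The test function is measurable and normalized by $\|f\|_\infty\le1$. Neither stationarity of $\mathcal P$ nor translation invariance of $\xi$ is required.

**Definition 1.1 (Exponential decay of correlations).** Let $a\in[0,1)$ and $\hat a>0$. The process satisfies $\mathrm{EDC}(a,\hat a)$ if $\rho^{(1)}$ is bounded and there are $c,C>0$ such that
$$\bigl|\rho^{(p)}(\mathbf x)-\rho^{(|I|)}(\mathbf x_I)\rho^{(|I^c|)}(\mathbf x_{I^c})\bigr|\le C^pp!^a\exp\bigl(-c\operatorname{dist}(\mathbf x_I,\mathbf x_{I^c})^{\hat a}\bigr)$$
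for all $p\ge2$, all tuples $\mathbf x$ of distinct points and all $\emptyset\ne I\subsetneq\{1,\dots,p\}$.

Induction on $p$ then gives $\rho^{(p)}\le C^pp!^a$, with a larger $C$.

The radius of stabilization $R(x,\mathcal X)$ is the infimum of all $r$ such that $\xi(x,\mathcal Y)=\xi(x,\mathcal X)$ for every locally finite $\mathcal Y$ agreeing with $\mathcal X$ in $B_r(x)$. As usual, $\xi$ and $R$ are assumed measurable.

**Definition 1.2 (Stabilization and moment growth).** Let $b,\beta\ge0$. The score satisfies $\mathrm S(b)$, respectively $\mathrm{MG}(\beta)$, if for some $C$, all $n,p\in\mathbb N$ and all $x\in W_n$,
$$\mathbb E_xR(x,\mathcal P_n)^p\le C^pp!^b,\qquad\text{respectively}\qquad\mathbb E_x|\xi(x,\mathcal P_n)|^p\le C^pp!^\beta .$$

In [9] these bounds are imposed under Palm measures of all orders, together with stationarity, translation invariance and a power growth condition with exponents $(\gamma_1,\gamma_2)$. Our assumptions are therefore weaker.

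Put $\sigma_n^2=\operatorname{Var}H_n$. Some results require
$$\liminf_{n\to\infty}\sigma_n^2/n>0.\tag{V}$$
In the setting of [9], this is the non-degeneracy assumption made there, by [2, Theorem 1.12].

### 1.3 Main results

Define
$$\Theta=\frac d{(1-a)\hat a},\qquad\tau^*=a+\beta+\max\{1,\Theta\},$$
$$\Theta_b=\max\{bd,(1+bd)\Theta\},\qquad\gamma^*=\max\{\tau^*-1,\Theta_b/2\}.$$
In Theorems 1.3–1.6 we assume $\mathrm{EDC}(a,\hat a)$, $\mathrm S(b)$ and $\mathrm{MG}(\beta)$. Let $\mathcal N$ be standard Gaussian and
$$\Delta_n=\sup_{s\in\mathbb R}\bigl|\mathbb P(H_n-\mathbb EH_n\le s\sigma_n)-\mathbb P(\mathcal N\le s)\bigr|.$$

**Theorem 1.3 (Berry–Esseen bound).** Under (V), there is $C$ such that for all large $n$,
$$\Delta_n\le Cn^{-1/(2+2\Theta)}(\log n)^C.$$

**Theorem 1.4 (Concentration inequality).** For every $\tau>\tau^*$ there are $c,C>0$ such that for all $n$ and $x>0$,
$$\mathbb P(|H_n-\mathbb EH_n|\ge x)\le C\exp\bigl(-c\min\{x^2/n,\,x^{1/\tau}\}\bigr).$$

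**Theorem 1.5 (Moderate deviation principle).** Assume (V). Let $a_n\to\infty$ and $a_n=O(n^\theta)$ for some $\theta<1/(4\tau^*-2)$. Then $(H_n-\mathbb EH_n)/(a_n\sigma_n)$ satisfies the large deviation principle with speed $a_n^2$ and rate function $s^2/2$.

**Theorem 1.6 (Bound on cumulants).** For every $\gamma>\gamma^*$ there is $C$ such that for all $n$ and $k\ge2$,
$$|\kappa^{(k)}(H_n)|\le nC^kk!^{1+\gamma}.$$

**Remark 1.7.** The cumulant exponent in [9] is
$$\gamma_F=\begin{cases}1+\max\{\gamma_2,\beta\}+\Theta+bd\,\Theta,&\Theta\ge1,\\ 1+\max\{\gamma_2,\beta\}+d/\hat a+a+bd,&\Theta\le1.\end{cases}$$
It gives the rate $n^{-1/(2+4\gamma_F)}$ and moderate deviations for $a_n=o(n^{1/(2+4\gamma_F)})$. Since $\Theta\le d/\hat a+a$ when $\Theta\le1$, all parameter values satisfy
$$\gamma^*<\gamma_F-1,\qquad\tau^*<\gamma_F,\qquad\frac1{2+2\Theta}>\frac2{2+4\gamma_F}.$$
Moreover, $b$ does not enter the exponents of Theorems 1.3–1.5, and $\beta$ does not enter that of Theorem 1.3.

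The next theorem concerns $a=0$, which covers all the input processes in Section 2.

**Theorem 1.8 (Optimality).** Let $a=0$, $\hat a>0$, $\beta\ge0$ and $f=1$.

(i) There are a stationary, independently marked process satisfying $\mathrm{EDC}(0,\hat a)$ and a translation invariant score satisfying $\mathrm S(0)$, $\mathrm{MG}(\beta)$ and (V), such that for every $\theta\in(0,\frac12)$,
$$\mathbb P\bigl(H_n-\mathbb EH_n\ge n^{1/2+\theta}\bigr)\ge\exp\bigl(-n^{(1/2+\theta)/\tau^*+o(1)}\bigr).$$

(ii) There is a non-stationary process satisfying $\mathrm{EDC}(0,\hat a)$ for which $H_n=\mathcal P(W_n)$ has variance $n$ and, for some $c>0$ and infinitely many $n$,
$$\Delta_n\ge cn^{-1/(2+2\Theta)}(\log n)^{-1/2}.$$

**Remark 1.9.** By (i), Theorem 1.5 fails for $a_n=n^\theta$ whenever $1/(4\tau^*-2)<\theta<1/2$. If $\tau^*>1$, Theorem 1.4 also fails for every $\tau<\tau^*$. By (ii), Theorem 1.3 is optimal up to logarithms, so the rates of [4, 5] do not follow from our assumptions.

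Under (V), a cumulant bound with exponent $\gamma\ge0$ implies $\Delta_n=O(n^{-1/(2+4\gamma)})$ and moderate deviations for $a_n=o(n^{1/(2+4\gamma)})$; see [7, 19]. The two examples thus force $\gamma\ge\max\{\tau^*-1,\Theta/2\}$. Hence $\gamma^*$ is optimal when $a=b=0$.

We do not decide the endpoint cases, optimality for $a>0$, or the best cumulant exponent for general $b>0$. We also do not know whether stationarity allows a better exponent in Theorem 1.3.

We close this section with the ideas of the proofs. The event $\{R(x,\mathcal X)<r\}$ is determined inside $B_r(x)$. Consequently, the number of places where stabilization is slow is itself a statistic of short range, and can be estimated like one. This removes $b$.

To control the dependence of the input we use Cantor-like blocks, an idea due to Merlevède, Peligrad and Rio [16, 17] for mixing sequences. Decay of correlations only decouples functions of sufficiently few cells, by the factorial moment expansion of [2]. We therefore work with Taylor polynomials of exponentials, as is done for variables with limited independence [10, 11]. Theorems 1.3 and 1.6 then follow by comparison with a polymer model [14]. For cumulants of exactly $m$-dependent fields, compare [12].

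### 1.4 Extension to marked point processes

All results hold when the points carry independent, identically distributed marks, which are then included in configurations and Palm expectations. Only Lemma 3.1 needs a comment. Functions of the marked process in disjoint regions are conditionally independent given $\mathcal P$, so one applies that lemma to their conditional expectations.

## 2 Examples and applications

### 2.1 Examples of point processes

Stationary $\alpha$-determinantal processes with $-1/\alpha\in\mathbb N$ and kernel bounded by $C\exp(-c\|x-y\|^{\hat a})$ satisfy $\mathrm{EDC}(0,\hat a)$ [9, Section 2.1]. For the Ginibre process, $d=\hat a=2$ and $\Theta=1$. The rarefied Gibbs processes of [20] satisfy $\mathrm{EDC}(0,1)$, as recorded in [9], so that $\Theta=d$.

For Poisson input of bounded intensity, $\hat a$ is arbitrary. Theorem 1.6 then holds for $\gamma>\max\{\beta,bd/2\}$, compared with $1+\beta+bd$ in [8, 9]. Theorem 1.5 holds for $\theta<1/(2+4\beta)$, whatever the value of $b$.

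### 2.2 Examples of statistics

The volume of the $k$-covered region in a germ-grain model with fixed radius has $b=\beta=0$. Random sequential adsorption has a bounded score, and $b=1$ whenever it stabilizes exponentially; see [9, Section 2.2]. Under (V), the exponents of $n$ are as follows.

| Input and score | Both exponents in [9] | Theorem 1.3 | Threshold in Theorem 1.5 |
|---|---|---|---|
| Ginibre, covered volume | $1/10$ | $1/4$ | $1/2$ |
| Ginibre, bounded, $b=1$ | $1/18$ | $1/4$ | $1/2$ |
| Gibbs, covered volume | $1/(6+4d)$ | $1/(2+2d)$ | $1/(4d-2)$ |
| Gibbs, bounded, $b=1$ | $1/(6+4d+4d^2)$ | $1/(2+2d)$ | $1/(4d-2)$ |

## 3 Proofs

Constants $c,C>0$ may change from line to line. They depend only on the constants in the assumptions and on fixed auxiliary parameters. Lattice distances refer to the maximum norm. We may assume $b>0$, because $\mathrm S(0)$ implies $\mathrm S(b)$ and $\gamma^*$ is continuous in $b$.

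### 3.1 Proof of decoupling estimates

Starting from its lower corner, partition $W_n$ into unit cells $Q_z$, cut at the boundary, with $z\in\mathbb L_n=\{0,\dots,\lfloor n^{1/d}\rfloor\}^d$. Let $N_z=\mathcal P(Q_z)$, and let $X_z$ be the contribution of $Q_z$ to $H_n$. Let $R_z$ and $\xi_z$ be the maxima of $R(x,\mathcal P_n)$ and $|\xi(x,\mathcal P_n)|$ over the points in $Q_z$, taken to be zero for empty cells. Put
$$S(\Lambda)=\sum_{z\in\Lambda}(X_z-\mathbb EX_z).$$

For bounded Borel sets $A$ and $y\ge0$ we have
$$\mathbb E\binom{\mathcal P(A)}p\le(C|A|)^pp!^{a-1},\qquad\sum_{p\ge0}y^pp!^{a-1}\le2\exp\bigl((2y)^{1/(1-a)}\bigr).\tag{3.1}$$
The second bound follows by writing the summand as $2^{-p}\bigl((2y)^{p/(1-a)}/p!\bigr)^{1-a}$. Thus $\mathcal P(A)$ has all exponential moments. Together with the Campbell formula and $|X_z|\le N_z\xi_z$, this gives
$$\|N_z\|_p\le Cp,\quad\|R_z\|_p\le Cp^b,\quad\|\xi_z\|_p\le Cp^\beta,\quad\|X_z\|_p\le Cp^{1+\beta}.\tag{3.2}$$

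Call a random variable *$r$-local on $I\subset\mathbb L_n$* if it is a function of the restriction of $\mathcal P$ to the $r$-neighbourhood of $\bigcup_{z\in I}Q_z$. Define
$$G_z(r,M)=\{R_z<r,\ |X_z|\le M\}.$$
If $R(x,\mathcal X)<r$ and $\mathcal Y$ agrees with $\mathcal X$ in $B_r(x)$, then $R(x,\mathcal Y)<r$ and the two scores agree. Hence both $\mathbf 1_{G_z(r,M)}$ and $X_z\mathbf 1_{G_z(r,M)}$ are $r$-local on $\{z\}$. By (3.2),
$$\mathbb P(G_z(r,M)^c)\le Ce^{-cr^{1/b}}+Ce^{-cM^{1/(1+\beta)}}.\tag{3.3}$$

For $h\ge1$ put $G_z^h=G_z(h,h)$ and $U_z^h=X_z\mathbf 1_{G_z^h}-\mathbb E[X_z\mathbf 1_{G_z^h}]$. With $\delta=1/\max\{b,1+\beta\}$,
$$|U_z^h|\le2h,\qquad\mathbb P((G_z^h)^c)\le Ce^{-ch^\delta},\qquad\|X_z-\mathbb EX_z-U_z^h\|_p\le Cp^{1+\beta}e^{-ch^\delta/p}.\tag{3.4}$$

**Lemma 3.1.** There is $C_0$ with the following property. For $K,r\ge1$ put
$$s(K,r)=C_0\bigl(r+(Kr^d)^{\Theta/d}\bigr).$$
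Suppose that non-empty sets $I_1,\dots,I_m$ contain at most $K$ sites in total and have mutual distances at least $s(K,r)$. If $F_i$ is $r$-local on $I_i$ and $|F_i|\le1$, then
$$\Bigl|\mathbb E\prod_iF_i-\prod_i\mathbb EF_i\Bigr|\le e^{-Kr}.$$

*Proof.* First let $m=2$. The two neighbourhoods $A_1,A_2$ have total volume $v\le CKr^d$ and distance at least $s/2$, where $s=s(K,r)$. Möbius inversion gives
$$F_i=\sum_{\zeta\subset\mathcal P\cap A_i}D_i(\zeta),\qquad|D_i(\zeta)|\le2^{|\zeta|}.$$
By (3.1) we may take expectations termwise, so
$$\operatorname{Cov}(F_1,F_2)=\sum_{j,l\ge1}\frac1{j!\,l!}\int_{A_1^j\times A_2^l}D_1(\mathbf x)D_2(\mathbf y)\bigl(\rho^{(j+l)}(\mathbf x,\mathbf y)-\rho^{(j)}(\mathbf x)\rho^{(l)}(\mathbf y)\bigr)\,d\mathbf x\,d\mathbf y.$$
Its modulus is at most
$$e^{-c(s/2)^{\hat a}}\sum_p(Cv)^pp!^{a-1}\le2\exp\bigl(Cv^{1/(1-a)}-c(s/2)^{\hat a}\bigr).$$
Since $s^{\hat a}\ge C_0^{\hat a}(Kr^d)^{1/(1-a)}$, this is at most $e^{-2Kr}$ for large $C_0$. For general $m\le K$, split off one factor at a time. ∎

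**Lemma 3.2.** For $\varepsilon>0$ there are $w_0,c,C$ such that the following holds whenever $w\ge w_0K^{1+\varepsilon}$. Let $F_1,F_2$ be products of variables $X_z-\mathbb EX_z$, with at most $K$ factors in total and repetitions allowed. If their index sets have distance at least $Cw^{\Theta_b/d}$, then
$$|\operatorname{Cov}(F_1,F_2)|\le e^{-cw}.$$

*Proof.* Multiply each factor by the indicator of the corresponding event $G_z(w^b,w^{1+\beta})$. By Hölder's inequality, (3.2) and (3.3), the covariance changes by at most $(CK)^{CK}e^{-cw}$. We have $s(w,w^b)\le2C_0w^{\Theta_b/d}$, so Lemma 3.1 bounds the new covariance by $(Cw^{1+\beta})^Ke^{-w}$. Finally, $K\log w/w$ is arbitrarily small when $w_0$ is large. ∎

The case $K=2$ and (3.2) give
$$|\operatorname{Cov}(X_y,X_z)|\le Ce^{-c\|y-z\|^{d/\Theta_b}},\qquad\operatorname{Var}S(\Lambda)\le C|\Lambda|.\tag{3.5}$$

### 3.2 Proof of the deviation results

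Put
$$\Theta_+=\max\{1,\Theta\},\qquad j_0=\lceil3+2\Theta\rceil,\qquad L=dj_0+2.$$
Fix an integer $J>j_0$. Let $h$ be a large integer, and let $\Lambda\subset\mathbb L_n$ satisfy $|\Lambda|\le h^J$.

For $j_0\le j<J$, a *$j$-block* is a non-empty intersection of $\Lambda$ with a cube $h^j(i+[0,1)^d)$, $i\in\mathbb Z^d$. The only $J$-block is $\Lambda$. Every $j$-block has at most $h^{dj}$ sites. We call $\Lambda$ *separated* if, for each $j_0\le j<J$, distinct $j$-blocks have distance at least $h^{j-1}$.

Let $U_z$ be centred and $h$-local on $\{z\}$, with $|U_z|\le2h$. For even $K\ge2$ define
$$U(A)=\sum_{z\in A}U_z,\qquad e_K(x)=\sum_{i=0}^K\frac{x^i}{i!},\qquad g_A(u)=\mathbb E\,e_K(uU(A)).$$

**Lemma 3.3.** Let $\Lambda$ be separated, let $0<\lambda\le h^{-L}K^{1-\Theta_+}$, and let $v$ be the sum of $\operatorname{Var}U(B)$ over all $j_0$-blocks $B$. The following hold for all sufficiently large $h$, uniformly in $K$, $\lambda$, $\Lambda$ and $U$.

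(i) $\|U(\Lambda)\|_K\le2(K/\lambda)e^{\lambda^2v/K}$.

(ii) If $K\ge h$, $\lambda^2v\le C_1K$ and $u$ is real with $|u|\le\lambda e^{-C_1-2}$, then
$$\log g_\Lambda(u)=\tfrac12u^2v\,(1+O(1/h))+O(1/h).$$

*Proof.* On polynomials, use the submultiplicative norm $\|\sum P_iu^i\|=\sum|P_i|\lambda^i$, and let $[\,\cdot\,]_K$ denote truncation at degree $K$. Let $A$ be a $(j+1)$-block made up of the $j$-blocks $B_1,\dots,B_m$. We first prove
$$\Bigl\|g_A-\Bigl[\prod_lg_{B_l}\Bigr]_K\Bigr\|\le e^{-h}.\tag{3.6}$$

The truncated product equals $\mathbb E\,e_K(uU')$, where $U'$ is a sum of independent copies of the $U(B_l)$. Both $U(A)$ and $U'$ are bounded by $2h|A|$. Set
$$K'=\min\{K,\lceil15\lambda h|A|\rceil+2h\}.$$
For $K'<i\le K$ we have $(2\lambda h|A|)^i/i!\le e^{-i}$. These degrees therefore contribute at most $2e^{-2h}$ to (3.6).

For the other degrees, note that $K'\le6h$ or $K'\le30\lambda h|A|$. In the second case,
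$$(K')^\Theta\le K'K^{\Theta_+-1}\le30h^{d(j+1)+1-L}.$$
In either case,
$$s(K',h)^d\le C\bigl(h^d+h^{(d+1)\Theta}+h^{d(j+1)+1+d\Theta-L}\bigr).$$
By the choice of $j_0$ and $L$, each exponent is at most $d(j-1)-1$. Thus $s(K',h)\le h^{j-1}$ for large $h$. Expanding powers and applying Lemma 3.1 gives
$$|\mathbb EU(A)^i-\mathbb E(U')^i|\le(2h|A|)^ie^{-K'h},\qquad i\le K'.$$
As $K'\ge2$ and $|A|\le h^J$, these degrees contribute at most $e^{-3h/2}$. This proves (3.6).

For a $j_0$-block $B$ we have $\lambda|U(B)|\le2/h$. Hence, for real $|u|\le\lambda$,
$$\|g_B\|\le1+\lambda^2\operatorname{Var}U(B),\qquad\log g_B(u)=\tfrac12u^2\operatorname{Var}U(B)\,(1+O(1/h)).\tag{3.7}$$
All the norms $\|g_B\|$, at any level, are at least one. So (3.6) implies $\|g_A\|\le(1+e^{-h})\prod_l\|g_{B_l}\|$. There are at most $Jh^J$ blocks. Iterating, we find that $\|g_A\|$ and $\prod_l\|g_{B_l}\|$ are both at most $2e^{\lambda^2v}$. Taking the coefficient of degree $K$ in $g_\Lambda$ proves (i).

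Under the assumptions of (ii), the terms of degree above $K$ in $\prod_lg_{B_l}(u)$ sum in modulus to at most
$$(|u|/\lambda)^K\,2e^{C_1K}\le e^{-h}.$$
Thus $|g_A(u)-\prod_lg_{B_l}(u)|\le2e^{-h}$. Since $K$ is even, $e_K''=e_{K-2}>0$, and Jensen's inequality gives $g_B(u)\ge1$ for every block. The logarithms therefore also differ by at most $2e^{-h}$. Sum over the blocks and use (3.7). ∎

An arbitrary $\Lambda$ with $|\Lambda|\le h^J$ splits into at most $2^{dJ}$ separated sets: classify its sites by the parities of the coordinates of $\lfloor z/h^j\rfloor$, $j_0\le j<J$. Consequently, if $\operatorname{Var}U(B)\le v_0|B|$ for all $B\subset\Lambda$, then
$$\|U(\Lambda)\|_K\le C\frac K\lambda\exp\Bigl(\frac{\lambda^2v_0|\Lambda|}K\Bigr),\qquad0<\lambda\le h^{-L}K^{1-\Theta_+}.\tag{3.8}$$

Now fix $\tau>\tau^*$, and take $J>j_0$ so large that $(L+3)/J<(\tau-\tau^*)/(2\tau-1)$. For large $N$ put $h=\lceil N^{1/J}\rceil$. Then
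$$h^{L+3}K^{\tau^*}\le\sqrt{NK}\qquad\text{whenever }K\le N^{1/(2\tau-1)}.\tag{3.9}$$

**Lemma 3.4.** For large $N$, all $\Lambda\subset\mathbb L_n$ with $|\Lambda|\le N$, and all even $K$ with $2\le K\le N^{1/(2\tau-1)}$,
$$\mathbb P\bigl(|S(\Lambda)-U^h(\Lambda)|>\sqrt{NK}/h\bigr)\le3e^{-K}.$$

*Proof.* Put $\nu=\lceil hK^a\rceil$ and
$$N_{\rm bad}=\sum_{z\in\Lambda}\mathbf 1_{(G_z^h)^c},\qquad T=\sum_{z\in\Lambda}N_z\mathbf 1_{\{N_z>\nu\}}.$$
By (3.2) and (3.4), the mean of $\sum_{z\in\Lambda}X_z\mathbf 1_{(G_z^h)^c}$ has modulus at most one. Hence
$$|S(\Lambda)-U^h(\Lambda)|\le1+(\nu N_{\rm bad}+T)\max_{z\in\Lambda}\xi_z.\tag{3.10}$$
We bound the three random quantities, each outside an event of probability $e^{-K}$.

First, Markov's inequality of order $K+\log N$ gives $\max_z\xi_z\le C(K+\log N)^\beta$.

Second, the centred indicators of the events $(G_z^h)^c$ are $h$-local. By (3.4), we may apply (3.8) to them with $v_0=1/N$ and $\lambda=h^{-L}K^{1-\Theta_+}$. Also $\mathbb EN_{\rm bad}\le1$. Markov's inequality gives $N_{\rm bad}\le Ch^LK^{\Theta_+}$.

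Third, put $m=\lceil K/\nu\rceil$ and $t=m\nu$, so that $K\le t\le K+\nu$. If $T\ge t$, then some collection of at most $m$ cells contains at least $t$ points. By (3.1),
$$\mathbb P(T\ge t)\le N^m(Cm)^tt!^{a-1}\le N^m(Ct^a/\nu)^t\le e^{-t}.$$
The last step uses $N^m\le e^t$ and $t^a/\nu\le2h^{a-1}\to0$.

Outside the three exceptional events, (3.10) is at most
$$C(\log N)^\beta h^{L+1}K^{\beta+a+\Theta_+}\le h^{L+2}K^{\tau^*}.$$
The claim follows from (3.9). ∎

**Proposition 3.5.** For every $\tau>\tau^*$, all non-empty $\Lambda\subset\mathbb L_n$, $x>0$ and $p\ge1$,
$$\mathbb P(|S(\Lambda)|\ge x)\le Ce^{-c\min\{x^2/|\Lambda|,\,x^{1/\tau}\}},\qquad\|S(\Lambda)\|_p\le C\bigl(\sqrt{p|\Lambda|}+p^\tau\bigr).$$

*Proof.* Given an even $K\ge2$, take $N=\max\{|\Lambda|,K^{2\tau-1},N_0\}$ with $N_0$ a large constant. By (3.9), the value $\lambda=\sqrt{K/N}$ is admissible in (3.8). By (3.4) and (3.5), $\operatorname{Var}U^h(B)\le C|B|$ for $B\subset\Lambda$. Hence
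$$\|U^h(\Lambda)\|_K\le C\sqrt{NK}.\tag{3.11}$$
Markov's inequality and Lemma 3.4 now yield
$$\mathbb P\bigl(|S(\Lambda)|>C(\sqrt{K|\Lambda|}+K^\tau)\bigr)\le4e^{-K}.$$
Optimizing over $K$ gives the tail bound, and integrating gives the moment bound. ∎

Taking $\Lambda=\mathbb L_n$ proves Theorem 1.4.

*Proof of Theorem 1.5.* Choose $\tau>\tau^*$ with $\theta<1/(4\tau-2)$. Let $N=|\mathbb L_n|$ and $h=\lceil N^{1/J}\rceil$. Take $J$ large enough that (3.9) holds and that
$$K=2\lceil ha_n^2\rceil\le N^{1/(2\tau-1)}$$
for large $n$.

Let $\Lambda$ consist of the sites for which no coordinate has the base-$h$ digit $h-1$ at any of the places $h^{j-1}$, $j_0\le j<J$. This set is separated, and $|\mathbb L_n\setminus\Lambda|\le dJN/h$.

Apply Lemma 3.3 to $Y=U^h(\Lambda)$ with $\lambda=\sqrt{K/N}$. Its variance parameter satisfies $v=\sigma_n^2+o(n)$. Indeed, by (3.4) truncation changes it by $o(1)$. By (3.5), pairs involving an omitted site contribute $O(N/h)$ to $\sigma_n^2$. Pairs in distinct $j_0$-blocks have distance at least $h$ and contribute $o(N)$.

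For fixed $t\in\mathbb R$ put $u=ta_n/\sigma_n$. Then $|u|/\lambda=O(h^{-1/2})$, and Lemma 3.3(ii) gives
$$a_n^{-2}\log g_\Lambda(u)\longrightarrow t^2/2.\tag{3.12}$$

By (3.11), we can choose $y=CK/\lambda$ with $\|Y\|_K\le y/e$. Note that $|u|y=o(K)$. On $\{|Y|\le y\}$ we therefore have $|e^{uY}-e_K(uY)|\le e^{-K}$ for large $n$. On the complement,
$$\mathbb E\bigl[|e_K(uY)|;\,|Y|>y\bigr]\le\sum_{i\le K}\frac{|u|^i}{i!}y^{i-K}\,\mathbb EY^K\le e^{|u|y-K}=o(1).$$
Thus $\widetilde Y=Y\mathbf 1_{\{|Y|\le y\}}$ satisfies $\mathbb Ee^{u\widetilde Y}=g_\Lambda(u)+o(1)$. Since $g_\Lambda(u)\ge1$, (3.12) and the Gärtner–Ellis theorem [6, Theorem 2.3.6] give the asserted principle for $\widetilde Y/(a_n\sigma_n)$.

It remains to prove exponential equivalence [6, Theorem 4.2.13]. Outside an event of probability $4e^{-K}$, we have $Y=\widetilde Y$ and
$$|S(\Lambda)-Y|\le\sqrt{NK}/h=o(a_n\sigma_n).$$
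Here $K/a_n^2\to\infty$. Finally, for $\varepsilon>0$, Proposition 3.5 gives
$$\mathbb P\bigl(|S(\mathbb L_n\setminus\Lambda)|\ge\varepsilon a_n\sigma_n\bigr)\le C\exp\bigl(-c_\varepsilon\min\{ha_n^2,(a_n\sqrt n)^{1/\tau}\}\bigr).$$
The minimum divided by $a_n^2$ tends to infinity, by the choice of $\tau$. ∎

### 3.3 Proof of the cumulant and Berry–Esseen bounds

Put $q=2^d$. Let $(Y_i)_{i\in\mathcal I}$ be centred random variables indexed by a finite subset of $\mathbb Z^d$. Call two indices adjacent if their distance is one. For $\alpha\in\mathbb N_0^{\mathcal I}$ define
$$\mathsf M(\alpha)=\mathbb E\prod_iY_i^{\alpha_i},\qquad\mathsf M'(\alpha)=\prod_\Gamma\mathsf M(\alpha\mathbf 1_\Gamma),$$
where $\Gamma$ runs through the connected components of the support of $\alpha$.

Given integers $m\le K$, a *polymer* is a non-empty connected set $\Gamma\subset\mathcal I$, with weight
$$\omega(\Gamma;u)=\sum_{\substack{\operatorname{supp}\alpha=\Gamma\\ \max_i\alpha_i\le m,\ |\alpha|\le K}}\mathsf M(\alpha)\frac{u^{|\alpha|}}{\alpha!}.$$
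Two polymers are compatible if their distance is at least two. Let $Z(u)$ be the sum, over all families of pairwise compatible polymers, of the product of their weights.

We use the Kotecký–Preiss theorem [14] in the following form. Suppose that, for every polymer $\Gamma$,
$$\sum_{\Gamma'\text{ incompatible with }\Gamma}|\omega(\Gamma')|e^{|\Gamma'|}\le|\Gamma|.\tag{3.13}$$
Then $Z\ne0$, the cluster expansion of $\log Z$ converges absolutely, and the clusters incompatible with $\Gamma$ contribute at most $|\Gamma|$ in modulus. Summing over singletons gives $|\log Z|\le|\mathcal I|$.

**Lemma 3.6.** Let $A\ge1$. Suppose that $\|Y_i\|_j\le Aj$ for $j\le qm$, and that $|\mathsf M(\alpha)-\mathsf M'(\alpha)|\le1$ for $|\alpha|\le qK$. There is $c_d>0$ such that $\log Z$ is analytic and bounded by $|\mathcal I|$ on the disc $|u|\le c_d/A$.

*Proof.* Split $\mathcal I$ into its $q$ parity classes. No two indices in a class $P$ are adjacent. For $\alpha$ occurring in a weight, we therefore have
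$$\mathsf M(q\alpha\mathbf 1_P)\le1+\prod_{i\in P}\mathbb EY_i^{q\alpha_i}\le2\prod_{i\in P}(Aq\alpha_i)^{q\alpha_i}.$$
Since $q$ is even, Hölder's inequality over the classes gives $|\mathsf M(\alpha)|\le2\,\alpha!\,(eqA)^{|\alpha|}$. Hence
$$|\omega(\Gamma;u)|\le2(2eqA|u|)^{|\Gamma|}\qquad\text{if }eqA|u|\le\tfrac12.$$
There are at most $C^s$ connected sets of size $s$ containing a given index. So (3.13) holds when $c_d$ is small. ∎

*Proof of Theorem 1.6.* Choose $\varepsilon>0$ with $(1+\varepsilon)\Theta_b/2\le\gamma$. Put
$$w=w_1k^{1+\varepsilon},\qquad\ell=\lceil Cw^{\Theta_b/d}\rceil,$$
where $w_1$ is a large constant and $C$ comes from Lemma 3.2. Partition $\mathbb L_n$ by the cubes $\ell(i+[0,1)^d)$, and let $Y_i$, $i\in\mathcal I$, be the sums $S(\cdot)$ over the resulting blocks. Take $m=K=k$.

By (3.2), all mixed moments of the $Y_i$ of degree at most $qk$ are bounded by $e^{Ck\log w}$. Consider two monomials in the $Y_i$ of total degree at most $qk$, whose index sets have distance at least $t+1$, where $t\ge1$. The corresponding cells have distance at least $\ell t$. Expanding and applying Lemma 3.2 with $wt^{d/\Theta_b}$ in place of $w$, we see that their covariance has modulus at most
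$$\exp\bigl(-cwt^{d/\Theta_b}\bigr).\tag{3.14}$$
Here and below, factors $e^{Ck\log w}$ are absorbed by decreasing $c$, which is possible for large $w_1$. In particular,
$$|\mathsf M(\alpha)-\mathsf M'(\alpha)|\le e^{-cw}\qquad\text{for }|\alpha|\le qk.$$

Proposition 3.5, with $\tau=1+\gamma$, shows that Lemma 3.6 applies with
$$A=C(\ell^{d/2}+k^\gamma)\le Ck^\gamma.$$
Cauchy's estimate gives
$$|(\log Z)^{(k)}(0)|\le k!\,|\mathcal I|\,(A/c_d)^k\le nC^kk!^{1+\gamma}.\tag{3.15}$$

We now compare this derivative with the cumulant. For $\mathbf i\in\mathcal I^k$, let
$$\kappa(\mathbf i)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{D\in\pi}\mathbb E\prod_{j\in D}Y_{i_j},$$
where $\pi$ runs through the partitions of $\{1,\dots,k\}$. The moduli of the coefficients sum to at most $k^k$. Define $\kappa'(\mathbf i)$ by the same formula, with $\mathsf M'$ replacing $\mathsf M$. Up to degree $k$, the polynomial $Z(u)$ agrees with $\sum_\alpha\mathsf M'(\alpha)u^{|\alpha|}/\alpha!$. Therefore
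$$\kappa^{(k)}(H_n)=\sum_{\mathbf i}\kappa(\mathbf i),\qquad(\log Z)^{(k)}(0)=\sum_{\mathbf i}\kappa'(\mathbf i).$$

Let $t(\mathbf i)\ge0$ be the smallest integer $t$ for which joining entries at distance at most $t+1$ produces a connected graph. If $t(\mathbf i)=0$, then $|\kappa(\mathbf i)-\kappa'(\mathbf i)|\le e^{-cw}$.

If $t(\mathbf i)=t\ge1$, the entries split into two groups at distance at least $t+1$. The moment-cumulant formula vanishes when all moments factorize across such a split. Thus $\kappa'(\mathbf i)=0$, and (3.14) gives $|\kappa(\mathbf i)|\le\exp(-cwt^{d/\Theta_b})$.

By counting spanning trees, at most $|\mathcal I|k^k(2t+3)^{dk}$ tuples have $t(\mathbf i)=t$. For large $w_1$ it follows that
$$\bigl|\kappa^{(k)}(H_n)-(\log Z)^{(k)}(0)\bigr|\le|\mathcal I|\sum_{t\ge0}k^k(2t+3)^{dk}e^{-cw\max\{1,t\}^{d/\Theta_b}}\le|\mathcal I|.$$
Together with (3.15), this proves the theorem. ∎

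*Proof of Theorem 1.3.* Let $n$ be large and set
$$h=\lceil(\log n)^{5/\delta}\rceil,\qquad m=\lceil(\log n)^2\rceil,\qquad\ell=\bigl\lceil n^{\Theta/(d(1+\Theta))}(\log n)^{C_2}\bigr\rceil,\qquad V=\ell^d.$$
Let $Y_i$, $i\in\mathcal I$, be the sums of $U_z^h$ over the blocks of side $\ell$. Put $Y=\sum_iY_i$ and $K=m|\mathcal I|$. Then $|\mathcal I|\le Cn/V$. By (3.4) and Proposition 3.5,
$$\|H_n-\mathbb EH_n-Y\|_2\le n^{-10},\qquad\|Y_i\|_j\le Aj\quad\text{for }j\le2q(m+1),\tag{3.16}$$
where $A=C\sqrt V$.

If $C_2$ is large enough, then
$$s(2qK,h)^d\le C\bigl(h^d+(mnh^d/V)^\Theta\bigr)\le V.$$
Lemma 3.1 consequently gives
$$|\mathsf M(\alpha)-\mathsf M'(\alpha)|\le(2hV)^{2qK}e^{-2qKh}\le e^{-Kh}\qquad\text{for }|\alpha|\le2qK.\tag{3.17}$$
In particular, Lemma 3.6 applies.

For real $|t|\le c/A$, with $c$ small, put $p_j=e_m(\mathrm itY_j)$, $j\in\mathcal I$. Taylor's formula and (3.16) give
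$$\|e^{\mathrm itY_j}-p_j\|_{2q}\le(2eqA|t|)^{m+1}\le2^{-m}.$$
The function $|p_j|^{2q}$ is a polynomial in $Y_j$ of degree at most $2qm$, and the moduli of its coefficients sum to at most $e^{2q}$. For any subset $P$ of a parity class, (3.17) thus yields
$$\mathbb E\prod_{j\in P}|p_j|^{2q}\le(1+2^{-m})^{2q|\mathcal I|}+e^{2q|\mathcal I|-Kh}\le3.$$
By Hölder's inequality, every partial product of the $p_j$ has $L^2$-norm at most $\sqrt3$. Replacing the factors $e^{\mathrm itY_j}$ one at a time, we obtain
$$\Bigl|\mathbb Ee^{\mathrm itY}-\mathbb E\prod_jp_j\Bigr|\le\sqrt3\,|\mathcal I|\,2^{-m}.$$
The restriction $|\alpha|\le K$ in the polymer weights is now automatic. Hence $Z(\mathrm it)$ arises from the expansion of $\mathbb E\prod_jp_j$ on replacing $\mathsf M$ by $\mathsf M'$. By (3.17), this changes the value by at most $e^{|\mathcal I|-Kh}$. Therefore
$$|\mathbb Ee^{\mathrm itY}-Z(\mathrm it)|\le n^{-10},\qquad|t|\le c/A.\tag{3.18}$$

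We have $Z'(0)=0$. By (3.16) and (3.17), $\varsigma^2:=Z''(0)=\sigma_n^2+o(1)$. Lemma 3.6 and Cauchy's estimate give
$$\log Z(\mathrm it)=-\tfrac12\varsigma^2t^2+O(n\sqrt V|t|^3),\qquad|t|\le c_d/(2A).$$
By (V), for $|t|\le T:=c'/\sqrt V$ with $c'$ small,
$$|Z(\mathrm it)-e^{-\varsigma^2t^2/2}|\le Cn\sqrt V|t|^3e^{-\varsigma^2t^2/4}.$$

Apply Esseen's smoothing inequality on $[-T,T]$. For $|t|\ge n^{-2}$ use the last bound and (3.18). For $|t|<n^{-2}$ use $|\mathbb Ee^{\mathrm itY}-e^{-\varsigma^2t^2/2}|\le Cnt^2$. The Kolmogorov distance between $Y$ and $\varsigma\mathcal N$ is then at most $C\sqrt{V/n}$. By (3.16), the same bound holds for $\Delta_n$, and the choice of $V$ gives the stated rate. ∎

### 3.4 Proof of optimality

*Proof of Theorem 1.8(i).* It suffices to construct examples without (V). Indeed, add an independent fair sign to every score. This adds $\mathbb E\mathcal P(W_n)$ to the variance and preserves at least half of the upper tail probability.

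Put $x=n^{1/2+\theta}$. We shall split $H_n=H_{\rm in}+H_{\rm out}$ according to whether a point lies in a given cube. By (3.5), applied with an indicator as test function,
$$\mathbb P(H_{\rm out}\ge\mathbb EH_{\rm out}-x)\longrightarrow1.\tag{3.19}$$

*The case $\Theta\le1$.* Here $\tau^*=1+\beta$. Take a unit Poisson process and $\xi(y,\mathcal X)=\mathcal X(B_1(y))^\beta$. Let $Q$ be a cube of diameter one centred at the origin, and let $H_{\rm in}$ be the contribution of $[-2,2]^d$. Then $\mathbb EH_{\rm in}=O(1)$, and $H_{\rm out}$ is independent of $\mathcal P\cap Q$.

With probability at least $e^{-Cj\log j}$, the cube $Q$ contains $j=\lceil(3x)^{1/(1+\beta)}\rceil$ points. In that event $H_{\rm in}\ge3x$, and (3.19) proves the claim.

*The case $\Theta>1$.* Here $\tau^*=\beta+\Theta$. For $j\ge1$, independently, place cubes of side $2\ell_j$, where $\ell_j=2^{j/\hat a}$, at the points of a Poisson process of intensity $e^{-2^j}$. These cubes have *type* $j$ and volume $V_j=2^{d+j\Theta}$. Let $\iota(y)$ be the largest type of a cube covering $y$, or zero if there is none. Then
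$$\mathbb P(\iota(y)\ge j)\le Ce^{-2^{j-1}}.$$
Let $\eta$ be an independent unit Poisson process. Form $\mathcal P$ by retaining $y\in\eta$ if its distance to $\eta\setminus\{y\}$ is at least $1/(1+\iota(y))$.

By the Mecke formula, $\rho^{(p)}(\mathbf x)$ is the probability that all the $x_i$ are retained when they are added to $\eta$. In particular $\rho^{(p)}\le1$ and $0<\rho^{(1)}<1$. If two groups of points have distance $s>2$, their retention events become independent when all cubes of diameter at least $s$ are ignored. The probability that such a cube covers one of the $p$ points is at most
$$p\sum_{j:\,2\sqrt d\,\ell_j\ge s}V_je^{-2^j}\le Cpe^{-cs^{\hat a}}.$$
This proves $\mathrm{EDC}(0,\hat a)$.

Set $\xi(y,\mathcal X)=2^{j\beta}$ if the distance from $y$ to its nearest neighbour lies in $[1/(j+1),1/j)$ for some $j\ge1$. Otherwise set $\xi=1$. Then $R\le1$ and $\xi(y,\mathcal P_n)\le2^{\beta\iota(y)}$. The tail bound for $\iota$ gives $\mathrm{MG}(\beta)$.

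Choose the smallest $j\ge2$ with $2^{j(\beta+\Theta)}\ge xj^{d+2}$. Then $2^j=x^{1/\tau^*+o(1)}$ and $V_j=o(n)$. Construct $\mathcal P'$ by adding one cube of type $j$, with centre uniform in $[0,1]^d$. Considering the event that exactly one centre of type $j$ lies in $[0,1]^d$ shows that, for every measurable set $E$ of configurations,
$$\mathbb P(\mathcal P\in E)\ge e^{-2^j}\bigl(\mathbb P(\mathcal P'\in E)-e^{-2^j}\bigr).\tag{3.20}$$

Let $H_{\rm in}$ be the contribution of $[-\ell_j-3,\ell_j+3]^d$, and let $H'_{\rm in}$ be its counterpart for $\mathcal P'$. The added cube does not change $H_{\rm out}$. The counts used next have variance $O(V_j)$, since they are determined by bounded neighbourhoods in $\eta$.

If $\beta=0$, count the points of $\eta$ in $[-\ell_j+3,\ell_j-3]^d$ with no neighbour within distance $1/(j+1)$. They are all retained, and their expected number is $(1-o(1))V_j$. On the other hand, $\mathbb EH_{\rm in}=(\rho^{(1)}+o(1))V_j$ with $\rho^{(1)}<1$.

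If $\beta>0$, count the points $y$ of $\eta$ in the same cube for which $B_2(y)$ contains exactly one other point, at a distance in $[1/(j+1),1/j)$. Both points are retained, so $y$ has score $2^{j\beta}$. The expected count is at least $cV_jj^{-d-1}$, whereas $\mathbb EH_{\rm in}=O(V_j)$.

In both cases Chebyshev's inequality gives, with probability tending to one,
$$H'_{\rm in}-\mathbb EH_{\rm in}\ge c2^{j(\beta+\Theta)}j^{-d-1}\ge2x.$$
By (3.19) and (3.20), $\mathbb P(H_n-\mathbb EH_n\ge x)\ge\frac12e^{-2^j}$ for large $n$. ∎

*Proof of Theorem 1.8(ii).* Take rapidly increasing integers $n_j$, with $n_0=0$ and $n_1$ large. Put
$$m_j=\bigl\lceil n_j^{1/(d(1+\Theta))}\bigr\rceil,\qquad\ell_j=n_j^{1/d}/m_j,\qquad t_j=(10\,\ell_j^{-d}\log n_j)^{1/2}.$$
We arrange that $m_j\ge3$, $t_j\le\frac12$, $n_{j-1}\le\ell_j^d/2$ and $t_jn_{j-1}\to0$. Note that $\ell_j^{\hat a}\le m_j^d$.

Divide $W_{n_j}$ into $m_j^d$ equal cubes. Their intersections $B$ with $A_j=W_{n_j}\setminus W_{n_{j-1}}$ will be called blocks. For a unit Poisson process $\eta$, put
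$$\varphi_B(t)=\mathbb Ee^{\mathrm it\eta(B)},\qquad\psi_B=e^{-\mathrm it_j\eta(B)}-\overline{\varphi_B(t_j)}.$$
Since $|B|\ge\ell_j^d/2$, both $|\varphi_B(t_j)|$ and $|\varphi_B(2t_j)|$ are at most $n_j^{-5/3}$. The $\psi_B$ are independent and centred, and $|\prod_B\psi_B|\le2$. Hence
$$1+\tfrac12\operatorname{Re}\prod_B\psi_B$$
is a probability density with respect to the law of $\eta\cap A_j$. Let $\mathcal P$ have this law on $A_j$, independently for different $j$.

By the Mecke formula, its correlation function on $A_j$ is
$$\rho_j(\mathbf x)=1+\tfrac12\operatorname{Re}\prod_B\overline{\varphi_B(t_j)}\bigl(e^{-\mathrm it_j\#(\mathbf x\cap B)}-1\bigr).$$
This is at most two, and it equals one unless $\mathbf x$ meets every block. Thus $\rho^{(p)}\le2^p$ and $\rho^{(1)}=\rho^{(2)}=1$. In particular $\mathbb EH_n=\sigma_n^2=n$.

Suppose $\rho^{(p)}(\mathbf x)$ does not factorize over $I$ and $I^c$. Then, for some $j$, the tuple meets every block of $A_j$, and both groups meet $A_j$. It follows that $p\ge m_j^d$, and that two equal or neighbouring cubes contain points from different groups. Therefore
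$$\operatorname{dist}(\mathbf x_I,\mathbf x_{I^c})^{\hat a}\le C\ell_j^{\hat a}\le Cp.$$
The factorization error is at most $2^p$, and hence at most $(2e^C)^p\exp(-\operatorname{dist}(\mathbf x_I,\mathbf x_{I^c})^{\hat a})$. This proves $\mathrm{EDC}(0,\hat a)$.

Independence of the blocks under $\eta$ gives
$$\mathbb Ee^{\mathrm it_j\mathcal P(A_j)}=\prod_B\varphi_B(t_j)+\frac14\prod_B\bigl(1-|\varphi_B(t_j)|^2\bigr)+\frac14\prod_B\bigl(\varphi_B(2t_j)-\varphi_B(t_j)^2\bigr)\longrightarrow\frac14.$$
The characteristic function of $\mathcal P(W_{n_{j-1}})$ at $t_j$ tends to one, because $t_jn_{j-1}\to0$. With $Z_j=(H_{n_j}-n_j)/\sqrt{n_j}$ and $T_j=t_j\sqrt{n_j}$, we obtain $|\mathbb Ee^{\mathrm iT_jZ_j}|\to1/4$.

Choose a smooth, compactly supported $\chi$ with $0\le\chi\le1$ and $\chi=1$ on $[-3,3]$. Chebyshev's inequality gives
$$\liminf_j\bigl|\mathbb E[\chi(Z_j)e^{\mathrm iT_jZ_j}]\bigr|\ge\tfrac14-\tfrac19,$$
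while $\mathbb E[\chi(\mathcal N)e^{\mathrm iT_j\mathcal N}]\to0$. Integration by parts bounds the difference of these two expectations by $CT_j\Delta_{n_j}$. Since $T_j\le Cn_j^{1/(2+2\Theta)}\sqrt{\log n_j}$, the assertion follows. ∎
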